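# A short proof of the Friedman–Kurdyka–Miller–Speissegger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman, Kurdyka, Miller and Speissegger constructed a Cantor set $K$ such that $(\mathbb R,+,\cdot,K)$ defines a Borel isomorph of $(\mathbb R,+,\cdot,\mathbb N)$, although every definable subset of $\mathbb R$ has interior or is nowhere dense. We give a short proof of the most general form of their theorem. It replaces their analysis of the boundary behaviour of definable functions by a regrouping of digits and the pigeonhole principle. The only result from o-minimality that it uses is cell decomposition.

## 1. Introduction

Write $\overline{\mathbb R}=(\mathbb R,+,\cdot)$. "Definable" allows parameters, and "$\emptyset$-definable" does not. A *Cantor set* is a nonempty compact subset of $\mathbb R$ with neither interior nor isolated points. A *Borel isomorph* of $(\overline{\mathbb R},\mathbb N)$ is its image under a Borel isomorphism of $\mathbb R$ onto a Borel subset of $\mathbb R$. For bounded $A\subseteq\mathbb R$, let $N(A,r)$ be the least number of closed intervals of length $r$ that cover $A$. Note that $N(\operatorname{cl}A,r)=N(A,r)$.

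Let $\mathfrak R$ be an expansion of $\overline{\mathbb R}$. We use the following terms from [FKMS].

- A bounded set $A\subseteq \mathbb R$ is *$\mathfrak R$-null* if $\lim_{r\to0^+}\psi(r)N(A,r)=0$ for every definable $\psi:\mathbb R\to\mathbb R$ with $\lim_{r\to0^+}\psi(r)=0$.
- A sequence $(a_k)$ of positive reals is *$\mathfrak R$-fast* if $f(a_k)/a_{k+1}\to0$ for every definable $f:\mathbb R\to\mathbb R$.
- $\mathfrak R$ is *exponentially bounded* if every definable $f:\mathbb R\to\mathbb R$ is bounded at $+\infty$ by some iterate $\exp_m$ of $\exp$.
- For $E\subseteq\mathbb R$, $(\mathfrak R,E)^\#$ is the expansion of $\mathfrak R$ by all subsets of all cartesian powers of $E$.

**Theorem** ([FKMS, Theorem C]). *For every sequence $(a_k)$ of positive reals there is a Cantor set $K$ such that:*

*(a) $(\mathbb R,<,+,1,K)$ $\emptyset$-defines a Borel isomorph of $(\overline{\mathbb R},\mathbb N)$;*

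*(b) if $\mathfrak R$ is an o-minimal expansion of $\overline{\mathbb R}$ and $(a_k)$ is $\mathfrak R$-fast, then every bounded subset of $\mathbb R$ definable in $(\mathfrak R,K)^\#$ has interior or is $\mathfrak R$-null.*

**Corollary** ([FKMS, Theorems A and B]). *There is a Cantor set $K$ such that $(\overline{\mathbb R},K)$ defines a Borel isomorph of $(\overline{\mathbb R},\mathbb N)$ and the following holds. For every exponentially bounded o-minimal expansion $\mathfrak R$ of $\overline{\mathbb R}$, including $\overline{\mathbb R}$ itself, every subset of $\mathbb R$ definable in $(\mathfrak R,K)$ either has interior, or is nowhere dense and of Hausdorff dimension zero.*

### Previous work

The main difficulty is to show that $f(C^n)$ is small when $C$ is a very thin Cantor set and $f$ is bounded and definable, but possibly discontinuous. The proof in [FKMS] does this in four stages. (Numbers refer to the arXiv version.)

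1. An induction involving local connectedness and dimensions of frontiers extends $f$ continuously to most of the frontier of a cell (1.1).
2. Two more inductions extend $f$ continuously to the closures of special "corners" (1.2–1.4).
3. The difference set of $C^n$ is covered near $0$ by images of corners under the symmetry group of a polyhedron. Here $C$ is first shrunk to a $\mathbb Q$-linearly independent Cantor set (1.5–1.8, and step (ii) in the proof of Theorem B, which is given in outline).
4. Generalized Hölder continuity bounds the covering numbers of the images (1.10).

A theorem of Friedman and Miller [FM1] is then quoted to pass from such images to all definable sets. To my knowledge, no simpler proof has appeared. Hieronymi's later work on Cantor sets [H, §3] uses the same corners and symmetry groups.

### What is new

The proof below needs none of these four stages. Its main idea is to use more coordinates than the dimension. Let $(r_j)$ decrease rapidly, and let $d_j\in\{-1,0,1\}^n$. Collecting equal digits gives
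$$\sum_j r_jd_j=\sum_{v\in\{-1,0,1\}^n}\Big(\sum_{j:\,d_j=v}r_j\Big)v .$$
The inner sums run over disjoint sets of indices, so the nonzero ones automatically have different orders of magnitude. Definable sets do not distinguish between such tuples, once these are small and listed in decreasing order (Lemma 1). The pigeonhole principle then bounds the oscillation of $f$ (Lemma 2). The result is the explicit estimate $N(f(C^n),r_k)=O(2^{nk})$, of the same order as the covering number of $C^n$ itself. This argument occupies Section 2.

The other ingredients are adapted from earlier work, and all are proved here. The compactness step in Lemma 1 comes from [FKMS, 1.3]. Indiscernibility at widely separated scales is a known phenomenon; compare [FM2] and [H, §3]. Lemma 4 is the result of [FM1] that [FKMS] quotes, and we give a short direct proof of it. Lemma 5 follows the coding of [FKMS, 1.14], with uniqueness of digits replacing the existence theorem for linearly independent Cantor sets.

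### Conventions

We use cell decomposition [D, Chapter 3, (2.11)] in the following form.

> Given finitely many subsets of $\mathbb R^{m+1}$ definable in an o-minimal structure, there are a finite partition of $\mathbb R^m$ into definable sets $Y$ and, on each $Y$, continuous definable functions $h_1<\dots<h_j$ with the following property. Each graph of an $h_i$, and each of the bands into which these graphs cut $Y\times\mathbb R$, is contained in or disjoint from each of the given sets.

In Sections 2–4 we fix reals $r_k$ with
$$r_0=1,\qquad 0<r_{k+1}\le r_k/100, \tag{1}$$
and put
$$C=\Big\{\sum_{k\in I}r_k : I\subseteq\{1,2,\dots\}\Big\}\subseteq[0,1).$$
Since $63\sum_{j>k}r_j<r_k$, a sum $\sum_{k\ge1} b_kr_k$ with digits $b_k\in\{0,\dots,63\}$ determines its digits. In particular, each $x\in C^n$ is uniquely of the form $\sum_{k\ge1}r_k\,x[k]$ with $x[k]\in\{0,1\}^n$. This identifies $C^n$ homeomorphically with the compact space of digit sequences. Thus $C$ is a Cantor set.

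In Sections 2 and 3, $\mathfrak R$ is an o-minimal expansion of $\overline{\mathbb R}$, and "definable" without qualification means definable in $\mathfrak R$.

## 2. Definable images of $C^n$

In this section we assume that
$$\text{for every definable }\varphi:(0,\infty)\to(0,\infty),\quad r_{k+1}<\varphi(r_k)\ \text{ for all large }k. \tag{2}$$

For an integer $p\ge1$, a *$p$-chain* is a tuple $(z_1,\dots,z_m)$ such that $z_i\in[r_{k_i},2r_{k_i}]$ for some indices $p\le k_1<\dots<k_m$.

**Lemma 1.** *For every definable $X\subseteq\mathbb R^m$ there is $p$ such that $X$ contains all $p$-chains of length $m$ or none of them.*

*Proof.* We prove a stronger statement by induction on $m$. In every finite definable partition of $\mathbb R^m$, some part contains a definable, relatively closed subset $S$ of $(0,1]^m$ that contains all $p$-chains of length $m$, for some $p$. The case $m=0$ is trivial.

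Given a partition of $\mathbb R^{m+1}$, apply cell decomposition to its parts and to $\mathbb R^m\times(0,1)$. The induction hypothesis, applied to the resulting partition of $\mathbb R^m$, gives a part $Y$, a set $S\subseteq Y$ and a number $p$. One of the bands over $Y$ is $\{(y,t):y\in Y,\ 0<t<h(y)\}$, where $h:Y\to(0,1]$ is continuous and definable. This band lies in one part of the given partition. It contains
$$S'=\{(y,t):y\in S,\ 0<t\le h(y)/2\},$$
which is closed in $(0,1]^{m+1}$.

For $s>0$ the set $S\cap[s,1]^m$ is compact, so the definable function
$$\varphi(s)=\tfrac14\min\big(\{1\}\cup h(S\cap[s,1]^m)\big)$$
is positive. By (2), we may increase $p$ so that $r_k<\varphi(r_{k-1})$ for all $k\ge p$. Let $(y,t)$ be a $p$-chain with $t\in[r_k,2r_k]$. Then $y\in S\cap[r_{k-1},1]^m$, so $t<2\varphi(r_{k-1})\le h(y)/2$. Hence $(y,t)\in S'$. ∎

**Lemma 2.** *For every bounded definable $F:\mathbb R^m\to\mathbb R$ there is $p$ such that*
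$$|F(z)-F(z')|<2z_l$$
*whenever $1\le l\le m$ and $z,z'$ are $p$-chains of length $m$ with the same first $l$ coordinates.*

*Proof.* It suffices to find $p$ for each fixed $l<m$. Let
$$X=\{(w,u,u')\in\mathbb R^l\times\mathbb R^{m-l}\times\mathbb R^{m-l}: |F(w,u)-F(w,u')|<w_l\}.$$
This set contains a $p$-chain for every $p$. Indeed, cut the sequence $r_p,r_{p+1},\dots$ into a block $w$ of length $l$ followed by blocks $u^1,u^2,\dots$ of length $m-l$. Since $F$ is bounded, there are $i<j$ with $|F(w,u^i)-F(w,u^j)|<w_l$.

By Lemma 1, there is therefore $p$ such that $X$ contains all $p$-chains of length $2m-l$. Given $p$-chains $z=(w,u)$ and $z'=(w,u')$, choose $u''$ so that $(w,u,u'')$ and $(w,u',u'')$ are both $p$-chains. Then $F(z)$ and $F(z')$ both differ from $F(w,u'')$ by less than $w_l=z_l$. ∎

**Proposition 3.** *For every bounded definable $f:\mathbb R^n\to\mathbb R$, we have $N(f(C^n),r_k)=O(2^{nk})$ as $k\to\infty$.*

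*Proof.* By compactness, it suffices to fix $a\in C^n$ and prove the bound for $f(U)$, where $U$ is some neighbourhood of $a$ in $C^n$.

Let $W$ be the finite set of words $v=(v_1,\dots,v_m)$ with $1\le m\le2\cdot3^n+1$ and $v_i\in\{-1,0,1\}^n$. Choose one $p$ that satisfies Lemma 2 for all the functions
$$F_v(z)=f(a+z_1v_1+\dots+z_mv_m),\qquad v\in W.$$
Let $U=\{x\in C^n: x[j]=a[j]\text{ for all }j<p\}$, and fix $k\ge p$.

For $x\in U$, put $d_j=x[j]-a[j]$. Split $\{p,p+1,\dots\}$ into the ranges $j<k$, $j=k$ and $j>k$, and split each range further according to the value of $d_j$. List the nonempty classes as $I_1,\dots,I_m$, in increasing order of their least elements. Let $v_i$ be the value of $d_j$ on $I_i$, and let $z_i=\sum_{j\in I_i}r_j$. Then $v\in W$, the tuple $z$ is a $p$-chain, and
$$f(x)=F_v(z).$$
One of the classes is $I_l=\{k\}$, so $z_l=r_k$. The index $l$ and the numbers $z_1,\dots,z_l$ depend only on the digits $x[j]$ with $j<k$.

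Suppose that $x,x'\in U$ yield the same word $v$ and have the same digits in the places $j<k$. Then Lemma 2 gives $|f(x)-f(x')|<2r_k$. Thus $f(U)$ is a union of at most $|W|\,2^{nk}$ sets of diameter at most $2r_k$, and $N(f(U),r_k)\le2|W|\,2^{nk}$. ∎

## 3. From images to definable sets

**Lemma 4** (Friedman–Miller). *If $A\subseteq\mathbb R$ is definable in $(\mathfrak R,C)^\#$ and has no interior, then $A\subseteq\operatorname{cl}\bigcup_{i\le q}f_i(C^m)$ for some $m\ge1$ and some definable $f_1,\dots,f_q:\mathbb R^m\to\mathbb R$.*

*Proof.* Let $\mathcal X$ be a finite family of definable subsets of $\mathbb R^m\times\mathbb R^n$. For $x,x'\in\mathbb R^n$, write $x\equiv_{\mathcal X}x'$ if
$$(e,x)\in X\iff(e,x')\in X\qquad\text{for all }X\in\mathcal X\text{ and }e\in C^m.$$
Call a subset of $\mathbb R^n$ *controlled* if it is a union of $\equiv_{\mathcal X}$-classes for some $m$ and $\mathcal X$. We claim that every set definable in $(\mathfrak R,C)^\#$ is controlled.

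Sets definable in $\mathfrak R$ are controlled. Every subset of $C^n$ is controlled by the diagonal of $\mathbb R^n\times\mathbb R^n$. We can increase $m$ by adding dummy variables, so any two families can be merged. Hence controlled sets are closed under Boolean operations. They are also closed under preimages by definable maps, which covers changes of variables. It remains to treat projections.

Let $B\subseteq\mathbb R^{n+1}$ be controlled by $\mathcal X$. Apply cell decomposition to $\mathcal X$, and extend the resulting functions by $0$. We obtain a finite definable partition $\mathcal Y$ of $\mathbb R^{m+n}$ and definable $f_1,\dots,f_q:\mathbb R^{m+n}\to\mathbb R$ such that:

$(*)$ For $X\in\mathcal X$, whether $(e,x,y)\in X$ depends only on the part of $\mathcal Y$ containing $(e,x)$ and on the signs of the numbers $y-f_i(e,x)$.

Put $S_x=\{f_i(e,x):i\le q,\ e\in C^m\}$. Let $\mathcal Z$ be the merger of $\mathcal Y$ with the finitely many sets of tuples $(e_1,e_2,e_3,x)\in\mathbb R^{3m}\times\mathbb R^n$ defined by one of the conditions
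$$s<t,\qquad s<t+1,\qquad 2|s-u|\le|s-t|,$$
where $(s,t,u)=(f_i(e_1,x),f_j(e_2,x),f_k(e_3,x))$ and $i,j,k\le q$.

Suppose that $x\equiv_{\mathcal Z}x'$. Then $\sigma(f_i(e,x))=f_i(e,x')$ is a well-defined order isomorphism $\sigma:S_x\to S_{x'}$ that preserves the truth values of all three conditions. For a nonempty set $L\subseteq\mathbb R$:

- $L$ is bounded above if and only if $\exists t\in L\ \forall s\in L\ (s<t+1)$;
- $L$ is bounded below if and only if $\exists s\in L\ \forall t\in L\ (s<t+1)$;
- $s\in\operatorname{cl}L$ if and only if $\forall t\in L\ \exists u\in L\ (2|s-u|\le|s-t|)$.

Now let a set $S\subseteq\mathbb R$ be split into a lower part $L$ and an upper part $U$, either possibly empty. Some real lies strictly between $L$ and $U$ exactly when $L$ is bounded above, $U$ is bounded below, and no point of $S$ lies in $\operatorname{cl}L\cap\operatorname{cl}U$. By the three equivalences, $\sigma$ preserves this property of splittings.

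Hence for every $y\in\mathbb R$ there is $y'\in\mathbb R$ such that $y-s$ and $y'-\sigma(s)$ have the same sign for all $s\in S_x$. (If $y\in S_x$, take $y'=\sigma(y)$.) By $(*)$, we have $(x,y)\equiv_{\mathcal X}(x',y')$. So the projection of $B$ to $\mathbb R^n$ is controlled by $\mathcal Z$. This proves the claim.

In particular, $A$ is controlled. Apply $(*)$ with $B=A$, $n=0$ and $m\ge1$. If $y\in A$ lay outside $\operatorname{cl}\bigcup_if_i(C^m)$, then all points near $y$ would be $\equiv_{\mathcal X}$-equivalent to $y$, and $A$ would have interior. ∎

## 4. The Cantor set $K$

**Lemma 5.** *There is a Cantor set $K$ such that $(\mathbb R,<,+,1,K)$ $\emptyset$-defines a Borel isomorph of $(\overline{\mathbb R},\mathbb N)$, and every subset of every $K^n$ is definable in $(\overline{\mathbb R},C)^\#$.*

*Proof.* Enumerate $\mathbb Q$ as $q_1,q_2,\dots$, and consider the classical jump function
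$$g:\mathbb R\to C,\qquad g(t)=\sum_{k:\,q_k<t}r_k .$$
Put $D=g(\mathbb R)$. Since $g$ is strictly increasing, it is Borel and $g^{-1}:D\to\mathbb R$ is continuous. Since $g$ is also left-continuous, $\operatorname{cl}D\setminus D$ consists of $\inf D$, $\sup D$ and the right endpoints of the countably many gaps left by the jumps of $g$. So $D$ is Borel, $g:\mathbb R\to D$ is a Borel isomorphism, and
$$D=\{x<\max\operatorname{cl}D : x\text{ is a limit of smaller points of }\operatorname{cl}D\}. \tag{3}$$

Apply $g$ coordinatewise to the closed set
$$Z=\{(s,t,s+t,st,n):s,t\in\mathbb R,\ n\in\mathbb N\},$$
and let $Y=\operatorname{cl}g(Z)\subseteq C^5$. Continuity of $g^{-1}$ gives $g(Z)=Y\cap D^5$. By compactness, the projection of $Y$ to the first coordinate is $\operatorname{cl}D$.

The map $T(x)=\sum_{i=1}^62^{i-1}x_i$ is injective on $C^6$. Indeed, $T(x)=\sum_k b_kr_k$, where $b_k\in\{0,\dots,63\}$ has binary digits $x[k]$. Put
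$$K=C\cup\big(1+T(Y\times C)\big).$$
The space $Y\times C$ is nonempty, compact and totally disconnected, and it has no isolated points. As $T$ maps it homeomorphically into $[0,\infty)$, the set $K$ is a Cantor set.

The structure $(\mathbb R,<,+,1,K)$ $\emptyset$-defines
$$C=K\cap[0,1)\qquad\text{and}\qquad Y=\{y\in C^5:1+T(y,0)\in K\}.$$
It therefore $\emptyset$-defines $\operatorname{cl}D$, then $D$ by (3), and then $g(Z)=Y\cap D^5$. The images under $g$ of $\mathbb N$ and of the graphs of addition and multiplication are projections of $g(Z)$. This gives the Borel isomorph.

Finally, $K^n$ is covered by $2^n$ sets of the form $\lambda(C^m)$ with $\lambda$ affine. Any $P\subseteq K^n$ is the union of the corresponding sets $\lambda(C^m\cap\lambda^{-1}(P))$, and these are definable in $(\overline{\mathbb R},C)^\#$. ∎

## 5. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* If $(a_k)$ is not $\overline{\mathbb R}$-fast, then (b) is vacuous, and we apply Lemma 5 with $r_k=100^{-k}$. Otherwise $a_k\to\infty$ and $a_k/a_{k+1}\to0$. For a suitable $k_0$, the numbers $r_0=1$ and $r_k=1/a_{k+k_0}$ $(k\ge1)$ then satisfy (1). Let $K$ be given by Lemma 5, so that (a) holds.

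Let $\mathfrak R$ be as in (b). Fastness, applied to $t\mapsto1/\varphi(1/t)$ for $t>0$, gives (2). Suppose that $A\subseteq[-M,M]$ is definable in $(\mathfrak R,K)^\#$ and has no interior. By Lemma 5, $A$ is definable in $(\mathfrak R,C)^\#$. By Lemma 4,
$$A\subseteq\operatorname{cl}\bigcup_{i\le q}f_i(C^n)$$
for some $n\ge1$ and some $f_i$ definable in $\mathfrak R$. This inclusion persists if we compose each $f_i$ with the continuous map $t\mapsto\max(-M,\min(t,M))$, which fixes $A$ pointwise. So we may take the $f_i$ bounded. Proposition 3 now gives
$$N(A,r_k)=O(2^{nk}).$$

Let $\psi$ be definable in $\mathfrak R$ with $\lim_{r\to0^+}\psi(r)=0$. The function
$$\varphi(s)=\sup\{\delta\in(0,1]:|\psi|\le s^n\text{ on }(0,\delta)\}\qquad(s>0)$$
is positive and definable in $\mathfrak R$. For large $k$ and $r_{k+2}\le r\le r_{k+1}$, condition (2) gives $r<\varphi(r_k)$, and hence
$$|\psi(r)|\,N(A,r)\le r_k^{\,n}\,N(A,r_{k+2})=O\big(100^{-nk}\,2^{nk}\big).$$
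This tends to $0$, so $A$ is $\mathfrak R$-null. ∎

*Proof of the Corollary.* Let $a_0=1$ and $a_{k+1}=\exp_{k+1}(a_k)$. Then $\exp_m(a_k)/a_{k+1}\to0$ for each $m$, so $(a_k)$ is fast for every exponentially bounded $\mathfrak R$. Take $K$ from the Theorem.

Let $A\subseteq\mathbb R$ be definable in $(\mathfrak R,K)$ and have no interior. Each $A\cap[-M,M]$, $M\in\mathbb N$, is $\mathfrak R$-null, and so is its closure. Taking $\psi(r)=|r|^{1/j}$ for $j=1,2,\dots$ shows that these closures have Hausdorff dimension zero. So does their union $\operatorname{cl}A$. In particular, $A$ is nowhere dense. ∎

It follows that $(\overline{\mathbb R},K)$ does not define $\mathbb Q$, and hence does not define $\mathbb N$. The same holds for the interdefinable expansion of $\overline{\mathbb R}$ by the open set $\mathbb R\setminus K$.
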